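\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\ZZ}{\ensuremath{\mathbb{Z}}}
\newcommand{\FF}{\ensuremath{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Popular products in arbitrary groups]{Popular products of finite sets in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Dicks and Ivanov on products with two representations in an arbitrary group. More generally, we extend the structure theorems of Grynkiewicz and Grynkiewicz-Wang for $t$-popular sums from abelian groups to all groups, and lower the leading constant in the hypothesis from $4/3$ to $13/10.$ We also give a removal theorem with explicit bounds for triples of sets $A,B,C$ in which few products $ab$ lie outside $C.$
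\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group, not assumed to be abelian or finite, and let $A$ and $B$ be finite subsets of $G.$ A \emph{representation} of $g \in G$ is a pair $(a,b) \in A \times B$ with $ab = g.$ The elements with at least $t$ representations form the \emph{$t$-popular product set} $A \cdot_t B,$ so that $A \cdot_1 B = AB.$ We are interested in the pairs for which
\[ P_t(A,B) = |A \cdot_1 B| + \cdots + |A \cdot_t B| \]
is small. Lower bounds for this sum have been used to count sum-free sets and to estimate the ranks of intersections of subgroups of free products (cf. \cite{dicks-ivanov}, \cite{green-ruzsa}).

Pollard \cite{pollard} proved that $P_t(A,B) \geq t \cdot \min\{|G|, |A|+|B|-t\}$ when $G$ has prime order and $|A|,|B| \geq t.$ In other groups $P_t(A,B)$ can be smaller, and one would like to show that a finite subgroup is then responsible. This is known in two situations: when $t = 1,$ and when $G$ is abelian. The first is the subject of a theorem of Kemperman \cite{kemperman} (see also \cite{hamidoune-serra}, \S 1, and \cite{hamidoune}, Corollary 11).

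\begin{thm}[Kemperman]\label{kemperman}
Let $A$ and $B$ be finite nonempty subsets of a group $G.$
\begin{enumerate}
\item Each element of $AB$ has at least $|A|+|B|-|AB|$ representations.
\item There is a finite subgroup $H$ with $|H| \geq |A|+|B|-|AB|$ such that $aHb \subseteq AB$ for some $a \in A$ and $b \in B.$
\end{enumerate}
\end{thm}

Note that $aHb$ is a left coset of the subgroup $b^{-1}Hb.$

For abelian groups, versions of Pollard's inequality were found by Green and Ruzsa \cite{green-ruzsa} and by Hamidoune and Serra \cite{hamidoune-serra}. Grynkiewicz (\cite{grynkiewicz}, and Chapter 12 of \cite{grynkiewicz-book}) showed that if $P_t(A,B)$ is small enough, then the popular products are the ordinary products of two slightly smaller sets. His hypothesis was recently weakened in joint work with Wang \cite{grynkiewicz-wang}.

\begin{thm}[Grynkiewicz, Grynkiewicz-Wang]\label{grynkiewicz-wang}
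Let $G$ be abelian and let $|A|,|B| \geq t \geq 2.$ If
\[ P_t(A,B) < t|A|+t|B|-\tfrac{4}{3}t^2+\tfrac{2}{3}t, \]
then there are subsets $A' \subseteq A$ and $B' \subseteq B$ such that
\begin{equation}\label{eq: structure}
|A \setminus A'|+|B \setminus B'| \leq t-1 \quad \text{and} \quad A' \cdot_t B' = A'B' = A \cdot_t B.
\end{equation}
Moreover, $P_t(A,B) \geq t(|A|+|B|-|H|),$ where $H$ is the stabilizer of $A \cdot_t B.$
\end{thm}

The proof of Theorem \ref{grynkiewicz-wang} depends on the Dyson transform and on Kneser's theorem, both of which need commutativity. For general groups, Dicks and Ivanov \cite{dicks-ivanov} proved that if $|A|,|B| \geq 2,$ then $P_2(A,B)$ is at least $2|A|+2|B|-4$ or at least twice the order of some subgroup with three or more elements. They conjectured that in the second case a coset of such a subgroup can be found inside $A \cdot_2 B.$ (The conjecture is stated in \cite{hamidoune-serra}, \S 1.) Grynkiewicz \cite{grynkiewicz} proved this for abelian groups and recorded the general case as open. We prove it in \S 3.

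\begin{thm}\label{thm: dicks-ivanov}
Let $A$ and $B$ be finite subsets of a group $G$ with $|A|,|B| \geq 2.$ Then either
\[ |AB|+|A \cdot_2 B| \geq 2|A|+2|B|-4, \]
or $A \cdot_2 B$ contains a left coset of a subgroup with at least three elements.
\end{thm}

Intervals in $\ZZ$ attain this bound. Theorem \ref{thm: dicks-ivanov} is contained in the case $t = 2$ of the following structure theorem.

\begin{thm}\label{thm: main}
Let $A$ and $B$ be finite subsets of a group $G$ with $|A|,|B| \geq t \geq 1.$ If
\[ P_t(A,B) < t|A|+t|B|-\min\left\{2t^2-3t+2, \ \tfrac{13}{10}t^2\right\}, \]
then there are subsets $A' \subseteq A$ and $B' \subseteq B$ that satisfy \eqref{eq: structure} and have $|A'B'| < |A'|+|B'|-t.$ Moreover, $A \cdot_t B$ contains a left coset of a finite subgroup $H$ with
\[ |H| > t \quad \text{and} \quad P_t(A,B) \geq t(|A|+|B|-|H|). \]
\end{thm}

The term $2t^2-3t+2$ is the one obtained for abelian groups in \cite{grynkiewicz-book}. When $t > 20$ we have $\frac{13}{10}t^2 < \frac{4}{3}t^2-\frac{2}{3}t,$ so for large $t$ we reach \eqref{eq: structure} in every group under a weaker hypothesis than that of Theorem \ref{grynkiewicz-wang}. We make no claim that $H$ stabilizes $A \cdot_t B,$ since Kneser's theorem does not extend to nonabelian groups (see \cite{olson}). However, the pair $(A',B')$ is covered by DeVos' classification of pairs with $|A'B'| < |A'|+|B'|$ \cite{devos}.

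We have not determined the best constant in Theorem \ref{thm: main}. An example from \cite{grynkiewicz} shows that it is at least $9/8.$

\begin{ex}\label{ex: two cosets}
Let $H$ be a group of order $n$ divisible by 3, let $A = B = H \times \{0,1\} \subset H \times \ZZ,$ and let $t = 4n/3.$ Then $A \cdot_t B = H \times \{1\}$ and
\[ P_t(A,B) = 2n^2+tn = t|A|+t|B|-\tfrac{9}{8}t^2. \]
If $A'B' = H \times \{1\},$ then $A'$ and $B'$ each lie in a single coset of $H,$ so at least $2n > t$ elements have been removed.
\end{ex}

The constant $13/10$ comes from a statement in which $t$ does not appear:

\begin{thm}\label{thm: removal}
Let $A,B,C$ be finite subsets of a group $G$ such that $m = |A|+|B|-|C|$ is positive, and let $u$ be the number of pairs $(a,b) \in A \times B$ with $ab \notin C.$ If $u < \frac{5}{26}m^2,$ then there are sets $A' \subseteq A,$ $B' \subseteq B,$ and $C' \supseteq C$ with $A'B' \subseteq C'$ for which
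\[ \ell = |A \setminus A'|+|B \setminus B'|+|C' \setminus C| \]
satisfies $\ell < 0.26\,m$ and $\ell(m-\ell) \leq u.$
\end{thm}

The proofs share a common plan. We choose an extremal counterexample and apply the pair of transforms that Kemperman introduced in \cite{kemperman}, a variant of which is also the main tool in \cite{dicks-ivanov}. As in \cite{grynkiewicz}, extremality prevents any one element from taking part in many unpopular products. A transform may fail to be a counterexample, but then Theorem \ref{kemperman} produces an element of the transform that does take part in many unpopular products. We choose the transform so that these two facts conflict. The symmetric treatment of $A,$ $B,$ and the complement of $C$ follows the use of trios in \cite{devos}.

In \S 2 we translate the problem into the language of hypergraph covers and record the properties of the transforms. We prove Theorem \ref{thm: main} with the term $2t^2-3t+2,$ and hence Theorem \ref{thm: dicks-ivanov}, in \S 3. In \S 4 we prove Theorem \ref{thm: removal} and complete the proof of Theorem \ref{thm: main}. We close in \S 5 with a reformulation for finite groups and the question of the best constant.

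\section{Combinatorial machinery}
A \emph{triple} $X = (A,B,C)$ consists of three finite subsets of $G.$ In this section we attach a hypergraph to $X$ and describe what Kemperman's theorem and his transforms tell us about it.

\begin{defin}
The \emph{vertices} of $X$ are the elements of the disjoint union of $A,$ $B,$ and $G \setminus C.$ An \emph{edge} is a pair $(a,b) \in A \times B$ with $ab \notin C;$ its three vertices are $a,$ $b,$ and $ab.$ The \emph{degree} $d(v)$ of a vertex is the number of edges through it. A \emph{cover} is a finite set of vertices that meets every edge. We write $u(X)$ for the number of edges and $\tau(X)$ for the least size of a cover, and we set
\[ m(X) = |A|+|B|-|C|. \]
\end{defin}

Any two vertices of an edge determine the third, so distinct edges share at most one vertex. To \emph{delete} a vertex is to remove it from $A,$ to remove it from $B,$ or to add it to $C,$ according to its type. This destroys exactly the edges through that vertex, lowers $m$ by one, and lowers $\tau$ by at most one. If $v$ belongs to a cover $E,$ then a \emph{private edge} of $v$ is an edge whose only vertex in $E$ is $v.$

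\begin{lem}\label{lem: private}
If a vertex $v$ in a cover $E$ of $X$ has exactly $k \geq 1$ private edges, then $m(X) \leq |E|+k.$
\end{lem}

\begin{proof}
Delete $E \setminus \{v\}.$ The edges that remain are the $k$ private edges of $v,$ and any two of them meet only in $v.$ From all but one of them, delete a vertex other than $v.$ We obtain a triple $Y = (A',B',C')$ with a single edge $(a,b)$ and with $m(Y) = m(X)-|E|-k+2.$ Now $A'B' \subseteq C' \cup \{ab\},$ and $ab$ has only one representation in $A' \times B'.$ Theorem \ref{kemperman} (1) gives $1 \geq |A'|+|B'|-|C'|-1,$ that is, $m(Y) \leq 2.$
\end{proof}

\begin{cor}\label{cor: cover}
Let $E$ be a cover of $X$ of size $\ell = \tau(X),$ and let $e = m(X)-\ell.$
\begin{enumerate}
\item Every vertex in $E$ has at least $e$ private edges.
\item $u(X) \geq \ell e.$
\item Every vertex outside $E$ has degree at most $\ell.$
\end{enumerate}
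\end{cor}

\begin{proof}
Since $E$ is minimal, each of its vertices has a private edge, and (1) follows from Lemma \ref{lem: private}. Summing over $E$ gives (2). The edges through a vertex outside $E$ meet $E$ in distinct vertices, which gives (3).
\end{proof}

To see how covers are related to popular products, take $X = (A,B,A \cdot_t B).$ The edges of $X$ are the representations of the elements that have fewer than $t$ representations. Therefore $P_t(A,B) = t|A \cdot_t B|+u(X),$ or equivalently,
\begin{equation}\label{eq: dictionary}
t|A|+t|B|-P_t(A,B) = t\,m(X)-u(X).
\end{equation}

\begin{prop}\label{prop: structure}
Let $|A|,|B| \geq t$ and $X = (A,B,A \cdot_t B).$ If $u(X) < t(m(X)-t)$ and $\tau(X) \leq t-1,$ then all of the conclusions of Theorem \ref{thm: main} hold.
\end{prop}

\begin{proof}
Let $E,$ $\ell,$ and $e$ be as in Corollary \ref{cor: cover}. We have
\[ 0 < t(m(X)-t)-u(X) \leq t(\ell+e-t)-\ell e = (t-\ell)(e-t), \]
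so $e > t.$ A vertex in $G \setminus (A \cdot_t B)$ has degree less than $t,$ and so by Corollary \ref{cor: cover} (1) it does not lie in $E.$ Thus deleting $E$ removes a total of $\ell \leq t-1$ elements from $A$ and $B,$ and leaves nonempty sets $A'$ and $B'$ with $A'B' \subseteq A \cdot_t B.$ Each element of $A \cdot_t B$ loses at most $\ell$ representations, so in fact $A'B' = A \cdot_t B.$

It follows that $|A'|+|B'|-|A'B'| = e > t.$ By Theorem \ref{kemperman}, $A' \cdot_t B' = A'B',$ and this set contains a left coset of a finite subgroup $H$ with $|H| \geq e.$ Finally, the right side of \eqref{eq: dictionary} is at most
\[ t(\ell+e)-\ell e \leq te \leq t|H|. \qedhere \]
\end{proof}

Given a triple $X = (A,B,C)$ and an element $x \in G,$ the \emph{Kemperman transforms} of $X$ are
\[ X^+ = (A \cup Ax, \ B \cap x^{-1}B, \ C) \quad \text{and} \quad X^- = (A \cap Ax^{-1}, \ B \cup xB, \ C). \]
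In both, the product of the first two sets is contained in $AB.$ Passing to the opposite group interchanges $A$ with $B$ and $X^+$ with $X^-,$ so every statement about $X^+$ has a counterpart for $X^-.$ We will also use the triple $X^x = (Ax, x^{-1}B, C),$ whose hypergraph is isomorphic to that of $X$ via $(a,b) \mapsto (ax, x^{-1}b),$ and the subgroup
\[ K(X) = \{ x \in G \mid Ax = A \ \text{and} \ xB = B \}. \]

\begin{lem}\label{lem: transform}
Write $d$ for degrees in $X$ and $d^+$ for degrees in $X^+.$
\begin{enumerate}
\item $m(X^+)+m(X^-) = 2m(X)$ and $u(X^+)+u(X^-) \leq 2u(X).$
\item Every edge of $X^+$ is an edge of $X$ or of $X^x.$ In particular, the largest degree in $X^+$ is at most twice the largest degree in $X.$
\item If $a \in A,$ then $d^+(a) \leq d(a).$ If $b \in B \cap x^{-1}B,$ then
\[ \max\{d(b), d(xb)\} \leq d^+(b) \leq d(b)+d(xb). \]
\item If $m(X^+) = m(X)$ and $|B \cap x^{-1}B| \geq |B|,$ then $x \in K(X).$
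\end{enumerate}
\end{lem}

\begin{proof}
(1) The triple $(A \cap Ax, B \cup x^{-1}B, C)$ has the same values of $m$ and $u$ as $X^-,$ and the first equality follows. Consider the sets
\[ (A \cup Ax) \times (B \cap x^{-1}B) \quad \text{and} \quad (A \cap Ax) \times (B \cup x^{-1}B). \]
A pair that lies in one of them lies in $A \times B$ or in $Ax \times x^{-1}B,$ and a pair that lies in both of them lies in both $A \times B$ and $Ax \times x^{-1}B.$ Counting the pairs whose product is outside $C$ gives the inequality.

(2) This was observed in the proof of (1).

(3) We have $d^+(a) = |a(B \cap x^{-1}B) \setminus C|$ and $d^+(b) = |(Ab \cup Axb) \setminus C|.$

(4) The second hypothesis gives $xB = B,$ and then the first gives $|A \cup Ax| = |A|.$
\end{proof}

The last lemma supplies elements $x$ for which both transforms still have edges.

\begin{lem}\label{lem: shifts}
For $a \in A$ and $b \in B,$ the set
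\[ I(a,b) = \{ x \in G \mid ax \in A \ \text{and} \ xb \in B \} \]
has at least $m(X)-d(a)-d(b)$ elements, and strictly more if $(a,b)$ is an edge. If $x \in I(a,b),$ then the edges of $X$ through $b$ are edges of $X^+,$ and the edges of $X$ through $a$ are edges of $X^-.$
\end{lem}

\begin{proof}
The map $x \mapsto axb$ is a bijection from $I(a,b)$ to $Ab \cap aB.$ Since $|Ab \setminus C| = d(b)$ and $|aB \setminus C| = d(a),$ we have
\[ |A|+|B|-|Ab \cap aB| = |Ab \cup aB| \leq |C|+d(a)+d(b). \]
If $ab \notin C,$ then it has been counted twice on the right. For the last statement, note that $b \in B \cap x^{-1}B$ and $a \in A \cap Ax^{-1}.$
\end{proof}

\section{The Dicks-Ivanov conjecture}
Fix an integer $t \geq 1,$ and for a triple $Y$ put
\[ D(Y) = t(m(Y)-t)-u(Y). \]
In this section we show that a triple with a large value of $D$ has a small cover.

\begin{thm}\label{thm: linear}
If $D(Y) > (t-1)(t-2),$ then $\tau(Y) \leq t-1.$
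\end{thm}

\begin{proof}
Suppose that $(A_0,B_0,C_0)$ is a counterexample. Let $\FF$ be the family of triples $(A,B,C)$ with $AB \subseteq A_0B_0$ and $\tau \geq t.$ In such a triple $A$ and $B$ are nonempty, so each has at most $|A_0B_0|$ elements. Hence the integer $D$ is bounded above on $\FF.$ Choose $X = (A,B,C) \in \FF$ with $D$ as large as possible, then with $u$ as small as possible, and then with $|B|$ as small as possible. Write $m = m(X),$ $u = u(X),$ and $K = K(X).$ We have $D(X) > (t-1)(t-2) \geq 0.$

If $\tau(X) = t,$ then Corollary \ref{cor: cover} (2) gives $D(X) \leq 0.$ Therefore $\tau(X) > t,$ and deleting any one vertex leaves a triple in $\FF.$ Deleting a vertex of degree at least $t$ would lower $u$ without lowering $D.$ Thus all degrees in $X$ are at most $t-1.$ Since $X$ has an edge, $t \geq 2.$

If $(a,b)$ is an edge and $x \in K,$ then $(ax^{-1},xb)$ is an edge with the same product. The products of the edges therefore have degree at least $|K|,$ and since they form a cover, $u \geq t|K|.$ Hence
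\[ t(m-t) > (t-1)(t-2)+t|K|, \]
which implies that $m \geq 2t-2+|K|.$ Fix an edge $(a,b).$ By Lemma \ref{lem: shifts},
\[ |I(a,b)| > m-2(t-1) \geq |K|. \]
Choose $x \in I(a,b) \setminus K$ and form $X^+$ and $X^-.$ Each of them has an edge.

Let $Y$ be either of the two transforms. If $Y \in \FF,$ then $D(Y) \leq D(X).$ If $Y \notin \FF,$ then $\ell = \tau(Y)$ satisfies $1 \leq \ell \leq t-1.$ In this case $e = m(Y)-\ell$ is at most $2t-2,$ by Corollary \ref{cor: cover} (1) and Lemma \ref{lem: transform} (2). Therefore
\[ D(Y) \leq t(\ell+e-t)-\ell e = (t-\ell)(e-t) \leq (t-1)(t-2) < D(X). \]

On the other hand, $D(X^+)+D(X^-) \geq 2D(X)$ by Lemma \ref{lem: transform} (1). It follows that both transforms lie in $\FF$ and have the same value of $D$ as $X.$ By the choice of $X$ each has at least $u$ edges, and so by Lemma \ref{lem: transform} (1) each has exactly $u.$ Thus $m(X^+) = m,$ and the minimality of $|B|$ gives $|B \cap x^{-1}B| \geq |B|.$ Lemma \ref{lem: transform} (4) now shows that $x \in K,$ a contradiction.
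\end{proof}

\begin{cor}\label{cor: linear}
If $|A|,|B| \geq t$ and $P_t(A,B) < t|A|+t|B|-(2t^2-3t+2),$ then all of the conclusions of Theorem \ref{thm: main} hold.
\end{cor}

\begin{proof}
By \eqref{eq: dictionary}, the triple $X = (A,B,A \cdot_t B)$ has $D(X) > (t-1)(t-2) \geq 0.$ Apply Theorem \ref{thm: linear} and Proposition \ref{prop: structure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dicks-ivanov}]
Take $t = 2$ in Corollary \ref{cor: linear}. If $P_2(A,B) < 2|A|+2|B|-4,$ then $A \cdot_2 B$ contains a left coset of a subgroup of order greater than 2.
\end{proof}

\section{The removal theorem}
In this section we refine the argument of \S 3 in two ways. We replace $D$ by a function that is quadratic in $m,$ and we choose $a,$ $b,$ and $x$ so that the degrees that matter are well below the largest degree. Fix the constants
\[ \theta = \tfrac{5}{26}, \qquad \eps = 0.585, \qquad \lambda = 0.23, \]
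and let $\sigma$ be the smaller root of $\sigma(1-\sigma) = \theta.$ Since $0.26 \cdot 0.74 > \theta,$ we have $\sigma < 0.26.$

\begin{defin}
For a triple $Y,$ let $\Phi(Y) = \theta\, m(Y)^2-u(Y).$ Suppose that $m(Y) > 0$ and $\Phi(Y) > 0.$ We call $Y$ \emph{tame} if $\tau(Y) < \sigma\, m(Y),$ and \emph{wild} if $\tau(Y) > (1-\sigma)\,m(Y).$
\end{defin}

By Corollary \ref{cor: cover} (2), a triple with $m > 0$ and $\Phi > 0$ satisfies $\tau(m-\tau) < \sigma(1-\sigma)m^2,$ so it is either tame or wild. Our goal is to show that there are no wild triples.

Suppose that $(A_0,B_0,C_0)$ is wild. On the wild triples $(A,B,C)$ with $AB \subseteq A_0B_0,$ the sizes of $A$ and $B$ are bounded as in \S 3, so $m$ and $u$ take finitely many values. Among these triples choose $X = (A,B,C)$ with $\Phi$ as large as possible, and then with $|B|$ as small as possible. We keep $X$ fixed until the end of the proof of Theorem \ref{thm: removal}, and write $m,$ $u,$ $d,$ and $K$ for its invariants. Note that $1 \leq u < \theta m^2,$ so $m \geq 3.$ If $Y$ is obtained from $X$ by deletions or by a Kemperman transform, then the choice of $X$ gives the implication
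\begin{equation}\label{eq: extremal}
m(Y) > 0 \ \text{and} \ \Phi(Y) > \Phi(X) \quad \Longrightarrow \quad Y \ \text{is tame.}
\end{equation}

\begin{lem}\label{lem: spread}
If $k \leq m/2$ is a nonnegative integer, then any set of at most $k$ vertices of $X$ meets at most $\theta k(2m-k)$ edges. In particular, all degrees in $X$ are less than $2\theta m.$
\end{lem}

\begin{proof}
The bound increases with $k,$ so we may assume that the set has exactly $k$ vertices. If it meets more than $\theta k(2m-k) = \theta m^2-\theta(m-k)^2$ edges, then deleting it increases $\Phi.$ The resulting triple is tame by \eqref{eq: extremal}, and so
\[ \tau(X) < k+\sigma(m-k) \leq \tfrac{1}{2}(1+\sigma)m < (1-\sigma)m. \]
This is impossible because $X$ is wild.
\end{proof}

For $z \in G \setminus C$ and a real number $q \geq 0,$ let $d_q(z)$ be the number of edges $(a,b)$ with $ab = z$ and $d(b) \leq q.$

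\begin{lem}\label{lem: light edge}
There are a real number $q$ with $\lambda m \leq q < \eps m/2$ and an edge $(a_1,b)$ of $X,$ with product $z = a_1b,$ such that the following hold.
\begin{enumerate}
\item $d(b) \leq q$ and $d_q(z) \leq q.$
\item $|K| \leq q.$
\item Fewer than $(m-3q)/2$ elements of $B$ have degree greater than $\eps m-q.$
\end{enumerate}
\end{lem}

\begin{proof}
Call $q$ \emph{admissible} if $0 < d_q(z) \leq q$ for some $z.$ This condition depends only on $\lfloor q \rfloor$ and holds for all large $q.$ Hence there is a least admissible $q \geq \lambda m.$ Choose a corresponding $z$ and an edge $(a_1,b)$ counted by $d_q(z).$ Then (1) holds. As $x$ runs over $K,$ the pairs $(a_1x^{-1},xb)$ are distinct edges with product $z,$ and $d(xb) = d(b).$ Thus $|K| \leq d_q(z),$ which gives (2). Let $\rho$ be the number of elements of $B$ of degree greater than $\eps m-q.$ It remains to show that $q < \eps m/2$ and $\rho < (m-3q)/2.$

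Suppose first that $q = \lambda m.$ Then $q < \eps m/2,$ and we have $\eps m-q = 0.355\,m$ and $(m-3q)/2 = 0.155\,m.$ Let $k = \lceil 0.155\,m \rceil,$ which is at most $m/2$ since $m \geq 3.$ If $\rho \geq 0.155\,m,$ then some $k$ elements of $B$ meet more than $0.355\,mk$ edges. However,
\[ \theta k(2m-k) \leq \tfrac{5}{26} \cdot 1.845\,mk < 0.355\,mk, \]
and this contradicts Lemma \ref{lem: spread}.

Now suppose that $q > \lambda m.$ Then $q$ is an integer and $q-1$ is not admissible, so every nonzero value of $d_{q-1}$ is at least $q.$ Consider the cover
\[ E = \{ b' \in B \mid d(b') \geq q \} \ \cup \ \{ z' \in G \setminus C \mid d_{q-1}(z') > 0 \}. \]
Sorting the edges according to whether their vertex in $B$ lies in $E,$ we find that
\begin{equation}\label{eq: count}
u = \sum_{b' \in E} d(b')+\sum_{z' \in E} d_{q-1}(z'),
\end{equation}
where the sums run over the two parts of $E$ and every term is at least $q.$ As $|E| > (1-\sigma)m$ and $u < \theta m^2,$ it follows that $q < \sigma m < \eps m/2.$

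If $z \in E,$ then it has exactly $d_{q-1}(z)$ private edges, and $1 \leq d_{q-1}(z) \leq d_q(z) \leq q.$ If $z \notin E,$ then $(a_1,b)$ is a private edge of $b \in E,$ and $b$ has at most $d(b) \leq q$ private edges. In either case Lemma \ref{lem: private} gives $|E| \geq m-q.$ The $\rho$ elements of degree greater than $\eps m-q > q$ lie in $E,$ so \eqref{eq: count} yields
\[ u \geq q(m-q)+\rho(\eps m-2q). \]
If $\rho \geq (m-3q)/2,$ then
\[ u \geq 2q^2-\tfrac{3}{2}\eps mq+\tfrac{1}{2}\eps m^2 \geq \left(\tfrac{1}{2}\eps-\tfrac{9}{32}\eps^2\right)m^2 > 0.196\,m^2 > \theta m^2, \]
which is again a contradiction.
\end{proof}

Fix $q,$ $a_1,$ $b,$ and $z$ as in Lemma \ref{lem: light edge}. With the roles of $A$ and $B$ interchanged, the lemma gives a number $p$ in place of $q$ and a vertex $a \in A$ in place of $b.$ (The pair $(a,b)$ need not be an edge.) By Lemma \ref{lem: shifts}, $|I(a,b)| \geq m-p-q.$ The number of $x \in I(a,b)$ for which $d(ax) > \eps m-p,$ or $d(xb) > \eps m-q,$ or $x \in K,$ is less than
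\[ \frac{m-3p}{2}+\frac{m-3q}{2}+\frac{p+q}{2} = m-p-q. \]
We can therefore fix $x \in I(a,b) \setminus K$ with
\begin{equation}\label{eq: shift}
d(a)+d(ax) \leq \eps m \quad \text{and} \quad d(b)+d(xb) \leq \eps m.
\end{equation}
Let $X^+$ and $X^-$ be the transforms defined by this $x.$

\begin{prop}\label{prop: tame}
If $X^+$ is tame, then $m(X^+) < m$ and $\Phi(X^-) > \Phi(X).$ The same holds with $X^+$ and $X^-$ interchanged.
\end{prop}

\begin{proof}
Our choices are symmetric in $A$ and $B,$ so it is enough to prove the first statement. Let $E$ be a cover of $X^+$ of size $\ell = \tau(X^+),$ and let $e = m(X^+)-\ell.$ Since $(a_1,b)$ is an edge of $X^+,$ we have $\ell \geq 1.$

By Corollary \ref{cor: cover} (1) and Lemmas \ref{lem: transform} (2) and \ref{lem: spread}, $e < 4\theta m.$ Tameness says that $\ell < \sigma(\ell+e),$ and so
\[ \ell < \frac{\sigma}{1-\sigma} \cdot 4\theta m = 4\sigma^2m < \frac{m}{3}. \]
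Every edge of $X^+$ meets $E$ and is an edge of $X$ or of its isomorphic copy $X^x.$ Applying Lemma \ref{lem: spread} to each of the two copies gives $\ell e \leq u(X^+) \leq 2\theta\ell(2m-\ell).$ Thus
\begin{equation}\label{eq: e large}
e \leq 2\theta(2m-\ell),
\end{equation}
and $m(X^+) \leq \ell+2\theta(2m-\ell) = \frac{10}{13}m+\frac{8}{13}\ell < m.$

Next we show that
\begin{equation}\label{eq: e small}
e \leq \eps m \quad \text{if} \quad \ell \leq \lambda m.
\end{equation}
One of $a_1,$ $b,$ $z$ lies in $E,$ and it has at least $e$ private edges in $X^+.$ If it is $a_1,$ then $e \leq d(a_1) < 2\theta m < \eps m$ by Lemma \ref{lem: transform} (3). If it is $b,$ then $e \leq d(b)+d(xb) \leq \eps m$ by \eqref{eq: shift}. Suppose that it is $z,$ and let $(a',b')$ be a private edge of $z.$ Then $b' \notin E,$ so its degree in $X^+$ is at most $\ell \leq \lambda m \leq q$ by Corollary \ref{cor: cover} (3). By Lemma \ref{lem: transform} (3), both $d(b')$ and $d(xb')$ are at most $q.$ Hence $(a',b')$ is counted by $d_q(z)$ if $a' \in A,$ and $(a'x^{-1},xb')$ is counted by $d_q(z)$ if $a' \in Ax.$ Therefore $e \leq 2d_q(z) \leq 2q < \eps m.$ This proves \eqref{eq: e small}.

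By Lemma \ref{lem: transform} (1), $m(X^-) = 2m-\ell-e$ and $u(X^-) \leq 2u-\ell e.$ Since $u < \theta m^2,$ we obtain $\Phi(X^-)-\Phi(X) > h(e),$ where
\[ h(y) = \theta(2m-\ell-y)^2+\ell y-2\theta m^2. \]
For $y \leq m-\ell$ we have $h'(y) \leq \ell-2\theta m < 0.$ The upper bounds in \eqref{eq: e large} and \eqref{eq: e small} are both less than $m-\ell,$ so it suffices to show that $h$ is positive at one of them that applies.

If $\ell \leq \lambda m,$ we use \eqref{eq: e small}. We have
\[ h(\eps m) = \theta\left((2-\eps)^2-2\right)m^2+\bigl(\eps-2\theta(2-\eps)\bigr)\ell m+\theta\ell^2, \]
which is positive because $1.415^2 > 2$ and $0.585 > \frac{5}{13} \cdot 1.415.$ If $\ell > \lambda m,$ we use \eqref{eq: e large}. We have
\[ h\bigl(2\theta(2m-\ell)\bigr) = \theta\left((1-2\theta)^2(2m-\ell)^2-2(m-\ell)^2\right), \]
which is positive because
\[ (1-2\theta)\,\frac{2m-\ell}{m-\ell} > \frac{8}{13} \cdot \frac{177}{77} = \frac{1416}{1001} > \sqrt{2}. \qedhere \]
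\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: removal}]
We first derive a contradiction from the existence of $X.$ If one of $X^+$ and $X^-$ were tame, then Proposition \ref{prop: tame} and \eqref{eq: extremal} would show that the other is tame as well. Both $m(X^+)$ and $m(X^-)$ would then be less than $m,$ contrary to Lemma \ref{lem: transform} (1). So neither transform is tame.

If $m(X^+) \leq 0,$ then $m(X^-) \geq 2m$ and $\Phi(X^-) \geq 4\theta m^2-2u > \Phi(X),$ which would make $X^-$ tame. Thus $m(X^+) > 0,$ and likewise $m(X^-) > 0.$ By \eqref{eq: extremal}, neither $\Phi(X^+)$ nor $\Phi(X^-)$ exceeds $\Phi(X).$ But Lemma \ref{lem: transform} (1) gives
\[ \Phi(X^+)+\Phi(X^-) \geq 2\Phi(X)+2\theta\bigl(m(X^+)-m\bigr)^2. \]
Hence $m(X^+) = m$ and $\Phi(X^+) = \Phi(X) > 0,$ so $X^+$ is wild. The minimality of $|B|$ and Lemma \ref{lem: transform} (4) now give $x \in K,$ contrary to the choice of $x.$

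Therefore there are no wild triples, and a triple satisfying the hypotheses of the theorem is tame. Deleting a cover of size $\ell = \tau < \sigma m$ produces the sets $A',B',C',$ and $\ell(m-\ell) \leq u$ by Corollary \ref{cor: cover} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Corollary \ref{cor: linear}, we may assume that $P_t(A,B) < t|A|+t|B|-\frac{13}{10}t^2.$ Let $m,$ $u,$ and $\tau$ be the invariants of $(A,B,A \cdot_t B).$ Then \eqref{eq: dictionary} gives
\[ 0 \leq u < tm-\tfrac{13}{10}t^2 \leq \tfrac{5}{26}m^2. \]
In particular $m > 0,$ and Theorem \ref{thm: removal} shows that $\tau < m/2.$ Moreover, $\tau(m-\tau) \leq u < t(m-t),$ which says that
\[ (t-\tau)(m-t-\tau) > 0. \]
The two factors have the positive sum $m-2\tau,$ so both are positive. Thus $\tau \leq t-1,$ and Proposition \ref{prop: structure} applies.
\end{proof}

\section{Finite groups and the best constant}
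In a finite group we may replace $C$ by its complement, and Theorem \ref{thm: removal} becomes symmetric in three sets.

\begin{cor}\label{cor: finite}
Let $A,B,Z$ be subsets of a finite group $G$ with $|A|+|B|+|Z| = |G|+m,$ where $m > 0.$ If the equation $abz = 1$ has $u < \frac{5}{26}m^2$ solutions in $A \times B \times Z,$ then all of them can be destroyed by removing a total of at most $1.36\,u/m$ elements from the three sets.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm: removal} with $C = G \setminus Z^{-1}.$ It gives $\ell \leq u/(m-\ell) \leq u/(0.74\,m).$
\end{proof}

The removal lemma of Kr\'al', Serra, and Vena \cite{kral-serra-vena} holds with no condition on the sizes of the sets, but its bounds come from the graph removal lemma. Corollary \ref{cor: finite} shows that when the sizes add up to more than $|G|,$ the dependence on the number of solutions is linear.

\begin{ex}
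Let $A$ and $B$ be as in Example \ref{ex: two cosets}, and let $C = H \times \{1\}.$ The edges of $(A,B,C)$ are the pairs whose entries both lie in $H \times \{0\}$ or both lie in $H \times \{1\}.$ Thus $m = 3n$ and $u = 2n^2 = \frac{2}{9}m^2.$ No vertex has degree greater than $n,$ so $\tau \geq 2n > m/2.$
\end{ex}

The constant $5/26$ in Theorem \ref{thm: removal} therefore cannot be raised beyond $2/9.$ If it could be raised to $2/9,$ then the proof of Theorem \ref{thm: main} would give the constant $9/8$ of Example \ref{ex: two cosets}. We leave open whether this is possible in every group.

\end{document}
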